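\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\theoremstyle{remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Bdd}{\mathcal{B}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\stHom}{${}^*$-homomorphism}

\title{Factorization of pure ${}^*$-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bosa and Vilalta proved that a composition of two pure \stHom{s} factors through a pure object at the level of Cuntz semigroups. They asked whether one pure map, or a composition of some fixed number of them, always factors through a pure \ca{} in the ultrapower.

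We obtain such a factorization for two maps with arbitrary codomain when the domain is a separable AF-algebra, and when the domain or the middle algebra belongs to a class of simple, not necessarily nuclear, \ca{s}. We then answer both questions in the negative. The counterexample for one map is separable and has domain $C([0,2])$. The counterexample for arbitrarily many maps has a nonseparable, commutative AF-algebra as its domain.
\end{abstract}
\maketitle

\section{Introduction}

A \ca{} is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible. Winter \cite{Win12} isolated this condition as the Cuntz semigroup counterpart of absorbing the Jiang-Su algebra $\calZ$. For separable, simple, nuclear \ca{s}, pureness is now known to be equivalent to $\calZ$-stability, and the Toms-Winter conjecture is a theorem; see \cite{OAI26,EHS26,Thi26}. Without nuclearity, pureness is the weaker property and has a structure theory of its own \cite{APTV24,PTV25,SV26}.

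Since classification is nowadays carried out for maps, one wants versions of the regularity properties that apply to \stHom{s}. The basic test for such a version is whether a regular map factors through a regular algebra. This holds for $\mathcal{O}_2$-stable maps \cite{Gab20}, while Bell \cite{Bel26} recently showed that it fails for inclusions of real rank zero. Pure \stHom{s} were introduced by Bosa and Vilalta \cite{BV24}. Let us say that $\theta\colon A\to B$ has a \emph{pure factorization} if the induced map $A\to B_\omega$ factors through a pure \ca{} up to approximate Murray-von Neumann equivalence; see Paragraph~\ref{pgr:Fact}. Every such map is pure, and they asked for a converse.

\begin{qst}[{\cite[Question~1.2]{BV24}}]\label{qst:BV}\leavevmode
\begin{enumerate}
\item Does every pure \stHom{} have a pure factorization?
\item Is there $n\in\NN$ such that every composition of $n$ pure \stHom{s} has a pure factorization?
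\end{enumerate}
\end{qst}

Their main result \cite[Theorem~5.7]{BV24} answers the analogue of (2) for Cuntz semigroups, with $n=2$: if $\theta_1\colon A_1\to A_2$ and $\theta_2\colon A_2\to B$ are pure, then $\Cu(\theta_2\theta_1)$ factors through $\Cu(A_1)\otimes\Cu(\calZ)$. They pass from semigroups to \ca{s} by means of a classification theorem. This requires $B$ to have stable rank one, and applies to unital maps out of AF-algebras \cite[Proposition~5.8]{BV24}.

In this paper we work directly with the algebras. Our first result lifts the theorem of Bosa and Vilalta to the factorization requested in Question~\ref{qst:BV}, with no assumption on the codomain.

\begin{thm}[cf. \ref{thm:AF}, \ref{thm:Simple}]\label{thmI:Pos}
Let $\theta_1\colon A_1\to A_2$ and $\theta_2\colon A_2\to B$ be pure \stHom{s}. Then $\theta_2\theta_1$ has a pure factorization in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
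\item $A_1$ is a separable AF-algebra;
\item one of $A_1,A_2$ is separable, unital, simple and infinite-dimensional, all its $2$-quasitraces are traces, and it is monotracial or uniformly McDuff.
\end{enumerate}
\end{thm}

No nuclearity or exactness is assumed in (ii). The comparison step in its proof is the one used by Matui and Sato \cite{MS12} and by Robert \cite{Rob26}, whose arguments adapt to maps in the nuclear and in the monotracial case respectively. We treat all cases at once, by gluing a pure algebra in the tracial ultrapower to two purely infinite algebras.

One would like to remove the hypotheses of Theorem~\ref{thmI:Pos} altogether. Our main results show that this is impossible, and that both parts of Question~\ref{qst:BV} have a negative answer. Here $\calQ$ denotes the universal UHF-algebra.

\begin{thm}[cf. \ref{thm:One}]\label{thmI:One}
There exist a separable, unital \ca{} $B$ and unital, pure \stHom{s} $\theta,\theta'\colon C([0,2])\to B$ such that $\Cu(\theta)=\Cu(\theta')$, the map $\theta'$ factors through $C([0,2])\otimes\calQ$, and $\theta$ has no pure factorization.
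\end{thm}

In particular, part (1) cannot be rescued by a stronger definition of the same kind: no condition on $\Cu(\theta)$ characterizes the maps with a pure factorization.

\begin{thm}[cf. \ref{thm:Many}]\label{thmI:Many}
There exists a sequence of unital, injective, pure \stHom{s}
\[
C\big(\{0,1\}^{\aleph_2}\big)=A_0\xrightarrow{\ \theta_1\ }A_1\xrightarrow{\ \theta_2\ }A_2\xrightarrow{\ \theta_3\ }\cdots
\]
such that no composition $\theta_n\cdots\theta_1$ has a pure factorization. In fact, no \stHom{} $A_0\to(A_n)_\omega$ that agrees with $\theta_n\cdots\theta_1$ on Cuntz semigroups factors through a pure \ca{}.
\end{thm}

Thus, two maps suffice for separable AF-algebras, while no number of maps suffices for arbitrary inductive limits of finite-dimensional algebras. Nonseparability is essential to the proof of Theorem~\ref{thmI:Many}. We do not settle the variant of Question~\ref{qst:BV}(2) in which the domain is required to be separable; see Question~\ref{qst:Sep}.

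Theorems~\ref{thmI:Pos}, \ref{thmI:One} and \ref{thmI:Many} are proved in Sections~\ref{sec:Pos}, \ref{sec:One} and \ref{sec:Many}, which can be read independently.

\section{Preliminaries}

\begin{pgr}[Pure algebras and pure maps]
We write $\precsim$ and $\sim$ for Cuntz subequivalence and Cuntz equivalence, and refer to \cite{APT18} for the Cuntz semigroup $\Cu(A)$ and its way-below relation $\ll$. We will use R{\o}rdam's lemma \cite[Proposition~2.4]{Ror92}: if $a\precsim b$ in $A$ and $\varepsilon>0$, then there is $v\in\overline{bA}$ with $v^*v=(a-\varepsilon)_+$.

Following \cite[Definition~3.2]{BV24}, a \stHom{} $\theta\colon A\to B$ is
\begin{itemize}
\item \emph{almost unperforated} if $\Cu(\theta)(x)\leq\Cu(\theta)(y)$ for all $x,y\in\Cu(A)$ that satisfy $(m+1)x\leq my$ for some $m\in\NN$;
\item \emph{almost divisible} if, given $x'\ll x$ in $\Cu(A)$ and $k\in\NN$, some $z\in\Cu(B)$ satisfies $kz\leq\Cu(\theta)(x)$ and $\Cu(\theta)(x')\leq(k+1)z$;
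\item \emph{pure} if it has both properties.
\end{itemize}
A \ca{} is pure if its identity map is. If the restriction of $\theta$ to every separable sub-\ca{} factors through a pure \ca{}, then $\theta$ is pure \cite[Proposition~4.5]{BV24}.
\end{pgr}

\begin{pgr}[Permanence properties]\label{pgr:Perm}
All $\calZ$-stable \ca{s} are pure; see \cite{Ror04} and \cite[Proposition~5.2]{APTV24}. So are $\mathrm{II}_1$-factors and simple, purely infinite \ca{s}, while $\CC$ is not. We will also need the following facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $I$ is a closed ideal of $C$, then $C$ is pure if and only if $I$ and $C/I$ are pure \cite[Theorem~4.11]{PTV25}.
\item If $C$ is pure and $p\in C$ is a projection, then $pCp$ is pure. Indeed, $pCp$ has the same Cuntz semigroup as the ideal that it generates.
\item If $C$ is simple and pure, then $C([0,1],C)$ is pure \cite[Theorem~6.7]{SV26}.
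\end{enumerate}
\end{pgr}

\begin{pgr}[Pure factorizations]\label{pgr:Fact}
We fix a free ultrafilter $\omega$ on $\NN$ and let $\iota\colon B\to B_\omega$ be the inclusion into the norm ultrapower. By \emph{reindexing} we mean the usual diagonal argument, also known as Kirchberg's $\varepsilon$-test \cite[Lemma~A.1]{Kir06}.

Two \stHom{s} $\varphi,\psi\colon A\to D$ are \emph{approximately Murray-von Neumann equivalent} \cite[Definition~3.4]{Gab20} if there is a net $(v_i)_i$ in $D$ such that $v_i^*\varphi(a)v_i\to\psi(a)$ and $v_i\psi(a)v_i^*\to\varphi(a)$ for all $a\in A$. In this case $\Cu(\varphi)=\Cu(\psi)$; see \cite[Lemma~4.4]{BV24}.

We say that $\theta\colon A\to B$ has a \emph{pure factorization} if $\iota\theta$ is approximately Murray-von Neumann equivalent to a composition of \stHom{s} $A\to C\to B_\omega$ with $C$ pure. By (P1), one may always take $C$ to be a sub-\ca{} of $B_\omega$.
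\end{pgr}

\section{\texorpdfstring{Factorizing at the level of \ca{s}}{Factorizing at the level of C*-algebras}}\label{sec:Pos}

In this section we prove Theorem~\ref{thmI:Pos}. In both cases, the required structure already exists before the last map is applied, up to a remainder of small rank. The last map is only used to compare that remainder.

\subsection{AF-algebras}

For coprime $k,l$, let $Z_{k,l}$ be the dimension drop algebra. We use the following criterion of R{\o}rdam and Winter \cite[Proposition~5.1]{RW10}. A unital \ca{} $B$ admits a unital \stHom{} from $Z_{m,m+1}$ whenever there are a cpc.\ order-zero map $\varphi\colon M_m\to B$ and $v\in B$ with $v^*v=1-\varphi(1)$ and $\varphi(e_{11})v=v$.

\begin{lma}\label{lma:DimDrop}
Let $\theta\colon D\to B$ be a unital, almost unperforated \stHom{}, and let $m\geq2$. Assume that $2mz\leq[1]\leq(2m+1)z$ for some $z\in\Cu(D)$. Then there is a unital \stHom{} $Z_{m,m+1}\to B$.
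\end{lma}
\begin{proof}
Set $k=2m$. Since $[1]$ is compact, there is $z'\ll z$ with $[1]\leq(k+1)z'$. Since $kz\leq[1]$, there is a cpc.\ order-zero map $\psi\colon M_k\to D$ with $z'\leq[\psi(e_{11})]$; see \cite[Section~2]{RR13}. Using compactness again, choose $\varepsilon\in(0,1/2)$ such that $w=[(\psi(e_{11})-2\varepsilon)_+]$ satisfies $[1]\leq(k+1)w$.

The element $r=(2\varepsilon-\psi(1))_+$ is orthogonal to $(\psi(1)-2\varepsilon)_+$, whose class is $kw$. Hence $[r]+kw\leq(k+1)w$. By induction, $i[r]+kw\leq(k+i)w$ for every $i$, and $i=k+2$ gives
\[
(k+2)[r]\leq(k+1)(2w).
\]
Identify $M_k$ with $M_m\otimes M_2$, and set $b=(\psi(e_{11}\otimes1)-2\varepsilon)_+$. Then $[b]=2w$, and so $\theta(r)\precsim\theta(b)$.

Let $g(t)=\min\{t/\varepsilon,1\}$. Using order-zero functional calculus \cite{WZ09}, define $\varphi\colon M_m\to B$ by $\varphi(x)=\theta(g(\psi)(x\otimes1))$. Then
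\[
\varphi(e_{11})\theta(b)=\theta(b),\andSep 1-\varphi(1)=\varepsilon^{-1}(\theta(r)-\varepsilon)_+.
\]
R{\o}rdam's lemma gives $v\in\overline{\theta(b)B}$ with $v^*v=1-\varphi(1)$, and the criterion applies.
\end{proof}

\begin{thm}\label{thm:AF}
Let $A_1$ be a separable AF-algebra. Let $\theta_1\colon A_1\to A_2$ be an almost divisible \stHom{}, and let $\theta_2\colon A_2\to B$ be an almost unperforated one. Then there is a \stHom{} $\gamma\colon A_1\otimes\calZ\to B_\omega$ such that $\gamma(a\otimes1)=\iota\theta_2\theta_1(a)$ for all $a\in A_1$.
\end{thm}
\begin{proof}
Set $\theta=\theta_2\theta_1$, and let $p\in A_1$ be a projection. For every $m\geq2$, Lemma~\ref{lma:DimDrop} applies to the restriction $\theta_1(p)A_2\theta_1(p)\to\theta(p)B\theta(p)$ of $\theta_2$. Given coprime $k,l$, there is $m\geq 2$ such that $k$ divides $m$ and $l$ divides $m+1$, and then $Z_{k,l}$ embeds unitally in $Z_{m,m+1}$. Thus every $Z_{k,l}$ maps unitally to $\theta(p)B\theta(p)$.

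Write $A_1$ and $\calZ$ as closures of increasing unions of finite-dimensional algebras $F_j$ and of prime dimension drop algebras $D_j$, respectively. Apply the previous paragraph to a minimal projection in each simple summand of $F_j$, and amplify using matrix units. This gives a \stHom{} $\gamma_j\colon F_j\otimes D_j\to B$ with $\gamma_j(a\otimes1)=\theta(a)$. The sequence $(\gamma_j)_j$ defines a contractive \stHom{} $\bigcup_jF_j\otimes D_j\to B_\omega$, and $\gamma$ is its continuous extension.
\end{proof}

\subsection{\texorpdfstring{Simple \ca{s}}{Simple C*-algebras}}

Throughout this subsection, $A$ is separable, unital, simple and infinite-dimensional, its set $T(A)$ of tracial states is nonempty, and all its $2$-quasitraces are traces. Let
\[
J=\Big\{(a_j)_j\in A_\omega \Bigm| \lim_{j\to\omega}\sup_{\tau\in T(A)}\tau(a_j^*a_j)=0\Big\},
\]
and let $\pi\colon A_\omega\to A^\omega=A_\omega/J$ be the quotient map. One says that $A$ is \emph{uniformly McDuff} if every matrix algebra embeds unitally in $A^\omega\cap A'$. For nuclear $A$, this is equivalent to uniform property $\Gamma$ \cite{CETW22}. It holds, for example, if $A$ is an AH-algebra of stable rank one \cite{Vac26}.

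\begin{pgr}\label{pgr:Tools}
We recall two results.
\begin{enumerate}
\item Let $a,b$ be positive matrices over $A$ with $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, and let $\delta>0$. Then $(m+1)[(a-\delta)_+]\leq m[b]$ for some $m$; see \cite[Section~4]{Ror92} and \cite[Proposition~2.1]{OPR12}.
\item Let $P$ be separable, unital, simple and infinite-dimensional, and let $\rho$ be a state on $P$. Any \ca{} generated by a unital copy of $P$ and an element $s$ with $s^*xs=\rho(x)1$ for $x\in P$ is simple and purely infinite. Indeed, it is a quotient of the Toeplitz-Pimsner algebra of the correspondence $H_\rho\otimes P$. The latter is simple and purely infinite by Kumjian's theorem \cite{Kum04}, since the GNS representation on $H_\rho$ is faithful and its image contains no nonzero compact operators.
\end{enumerate}
\end{pgr}

The next lemma is a version for maps of \cite[Section~4]{Rob26}.

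\begin{lma}\label{lma:Excise}
Let $A\subseteq B$ be a unital, almost unperforated inclusion. Let $D\subseteq A_\omega$ be a separable, unital sub-\ca{} such that $\pi(D)$ is simple. Let $\rho$ be a pure state on $\pi(D)$, and let $h\in J$ be a positive contraction. Then there are $r_1,r_2,\ldots\in B_\omega$ such that
\[
r_i^*dr_l=\delta_{il}\,\rho(\pi(d))\,h
\]
for all $d\in D$ and all $i,l$.
\end{lma}
\begin{proof}
By reindexing, it suffices to find contractions $r_1,\ldots,r_k$ that satisfy the relations approximately, for a given $k$ and for $d$ in a given finite set of contractions. Let $\delta>0$. Excising the pure state $\rho\pi$ of $D$ \cite[Proposition~2.2]{AAP86}, we get a positive contraction $a\in D$ with $\rho\pi(a)=1$ and $\|a(d-\rho\pi(d))a\|<\delta$ for these $d$.

Represent $a$ and $h$ by positive contractions $a_j$ and $h_j$, and set $b_j=(a_j-1/2)_+$. The element $\pi((a-1/2)_+)$ is nonzero, and hence full in $\pi(D)$. Therefore
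\[
\lim_{j\to\omega}\inf_\tau d_\tau(b_j)>0,\quad\text{while}\quad\lim_{j\to\omega}\sup_\tau d_\tau((h_j-\delta)_+)=0.
\]
By \ref{pgr:Tools}(1) and almost unperforation, $(h_j-2\delta)_+^{\oplus k}\precsim b_j$ over $B$ for $\omega$-almost all $j$. R{\o}rdam's lemma gives $r_{1,j},\ldots,r_{k,j}\in\overline{b_jB}$ with $r_{i,j}^*r_{l,j}=\delta_{il}(h_j-3\delta)_+$.

Set $r_i=(r_{i,j})_j$ and $g(t)=\min\{2,1/t\}$. Then $r_i=ag(a)r_i$, and so
\[
\|r_i^*dr_l-\delta_{il}\rho\pi(d)h\|\leq\|g(a)a(d-\rho\pi(d))ag(a)\|+3\delta\leq7\delta.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:Lift}
Assume that there is a separable, simple, pure \ca{} $P$ with $A\subseteq P\subseteq A^\omega$. Then $\iota\theta$ factors through a pure \ca{} for every almost unperforated \stHom{} $\theta\colon A\to B$.
\end{prp}
\begin{proof}
We may assume that $\theta\neq0$ and, after passing to a corner of $B$, that $\theta$ is a unital inclusion. Choose a separable \ca{} $D$ with $A\subseteq D\subseteq A_\omega$ and $\pi(D)=P$, and set $I=D\cap J$. If $I=0$, then $D$ is pure and we are done. Otherwise, let $h$ be a strictly positive contraction in $I$. Let $\rho$ be a pure state on $P$, with GNS space $H$ and cyclic vector $\xi$, and take $(r_i)_i$ as in Lemma~\ref{lma:Excise}.

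We first enlarge $I$ to a stable ideal. Let $X\subseteq B_\omega$ be the closed linear span of $I$ and the sets $Dr_iI$. The relations in Lemma~\ref{lma:Excise} give $Ir_i=0$, and they show that $X$ is a Hilbert $I$-module with inner product $x^*y$. Further, the assignment $dr_ix\mapsto\pi(d)\xi\otimes\delta_i\otimes h^{1/2}x$ yields an isomorphism
\[
X\cong I\oplus(H\otimes\ell^2\otimes I),
\]
under which $D$ acts on the second summand through its representation on $H$. The closed span $K$ of $XX^*$ is a sub-\ca{} of $B_\omega$, isomorphic to the algebra of compact operators on $X$. It contains $I$, and it is a stable ideal of $E=D+K$.

Since $K$ is not unital and $P$ is simple, the induced map $P\to M(K)/K$ is injective. It follows that the canonical map $E\to M(K)$ is injective, and we regard $E$ as a subalgebra of $M(K)$ with $E/K=P$.

As a Hilbert $I$-module, $X$ is isomorphic to its complemented submodule $\CC\xi\otimes\ell^2\otimes I$. Such an isomorphism defines an isometry $s\in M(K)$ with
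\[
s^*ds=\rho(\pi(d))1\quad\text{for all }d\in D.
\]
Set $N=C^*(E,s)$, $\calT_A=C^*(A,s)$ and $\calT_P=N/K$. By \ref{pgr:Tools}(2), both $\calT_A$ and $\calT_P$ are simple and purely infinite. In particular $\calT_A\cap K=0$, so that $\calT_A$ is also a subalgebra of $\calT_P$. Consider
\[
C=\{F\in C([0,1],\calT_P)\mid F(0)\in P,\ F(1)\in\calT_A\},
\]
which contains $A$ as constant functions. This algebra has the ideal $C_0((0,1),\calT_P)$, with quotient $P\oplus\calT_A$. By (P1) and (P3), it is pure.

It remains to map $C$ to $B_\omega$. Let $u\in K_\omega$ be given by an approximate unit of $K$ that is quasicentral in $N$. There is a \stHom{}
\[
\Gamma\colon C([0,1],N)\to N_\omega,\qquad\Gamma(g\otimes x)=g(u)x.
\]
It sends $C_0((0,1],N)$ into $K_\omega$. Hence it sends
\[
\widetilde{C}=\{F\in C([0,1],N)\mid F(0)\in E,\ F(1)\in\calT_A\}
\]
into $E_\omega$. The natural map $\widetilde{C}\to C$ is surjective with kernel $C_0([0,1),K)$, and $\Gamma$ vanishes on this kernel because $(1-u)K=0$. We obtain a \stHom{} $C\to E_\omega\subseteq(B_\omega)_\omega$ that is the identity on $A$. Since $C$ is separable, reindexing gives a \stHom{} $C\to B_\omega$ with the same property.
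\end{proof}

\begin{thm}\label{thm:Simple}
Let $A$ be a separable, unital, simple, infinite-dimensional \ca{} whose $2$-quasitraces are traces. Assume that $A$ is monotracial or uniformly McDuff. Then $\iota\theta$ factors through a pure \ca{} for every almost unperforated \stHom{} $\theta\colon A\to B$.
\end{thm}
\begin{proof}
We check the hypothesis of Proposition~\ref{prp:Lift}. If $A$ is uniformly McDuff, reindexing gives a unital copy of $\calQ$ in $A^\omega\cap A'$, and we take $P=C^*(A,\calQ)\cong A\otimes\calQ$. If $A$ is monotracial, then $A^\omega$ is a $\mathrm{II}_1$-factor, and hence simple and pure. Both properties are separably inheritable (see \cite[II.8.5]{Bla06} and \cite[Section~3]{PTV25}), so a suitable $P$ exists.
\end{proof}

Theorem~\ref{thmI:Pos}(ii) follows by applying this result to $\theta_2\theta_1$ or to $\theta_2$.

\section{\texorpdfstring{A pure \stHom{} that does not factor}{A pure *-homomorphism that does not factor}}\label{sec:One}

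We now prove Theorem~\ref{thmI:One}. The two maps have the shape of those used by Robert and Santiago \cite{RS10} to show that the Cuntz semigroup does not classify maps out of $C_0((0,1])$. The new point is Lemma~\ref{lma:Closure}: a projection that belongs to a pure algebra modulo each of two orthogonal ideals belongs to a pure algebra itself. We then rule this out by a Chern class computation in the tradition of Villadsen \cite{Vil98}. Divisibility is tested by tensoring with a perforated algebra, as in \cite{DHTW09} and \cite[Section~6]{RR13}.

\begin{pgr}[The construction]\label{pgr:Spheres}
Recall that a complex vector bundle of rank $r$ over a finite complex of dimension $2d$ embeds in the trivial bundle of rank $r+d$. Also, by Bott periodicity, the sphere $S^{2N}$ carries a bundle of rank $N$ with nonzero top Chern class. See \cite{Hus94} for both facts.

For $j\geq1$, set $N=j!$ and $B_j=C(S^{2N},M_2\otimes M_N)$. Let $p_j\in B_j$ be a projection of rank $N$ whose bundle $E_j$ satisfies $c_N(E_j)\neq0$. Let $e_j$ be the constant projection $e_{11}\otimes1$, and let $f_j\colon S^{2N}\to[0,1]$ be a continuous surjection, regarded as a central element of $B_j$.

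For every nonempty open set $U\subseteq[0,1]$, there is a unitary $u_{U,j}\in B_j$ such that
\begin{equation}\label{eq:Triv}
(u_{U,j}\,p_j\,u_{U,j}^*)(x)=e_j(x)\quad\text{whenever }f_j(x)\notin U.
\end{equation}
Indeed, $f_j^{-1}(U)$ contains an open spherical cap, whose complement is a closed disc. Over this disc, $p_j$ and $e_j$ are homotopic. They are therefore conjugate by a unitary in the component of the identity, and such a unitary extends to the sphere.

Let $p,e,f,u_U$ be the classes of these sequences in $\prod_jB_j/\bigoplus_jB_j$. The constant subalgebras $1\otimes M_{j!}$ give a unital copy of $\calQ=\varinjlim M_{j!}$ that commutes with $e$ and $f$. Let $B$ be the separable \ca{} generated by $\calQ$, $p$, $e$, $f$ and the unitaries $u_U$, where $U$ ranges over a countable basis of $[0,1]$. Note that $f$ is central in $B$. Define $\theta,\theta'\colon C([0,2])\to B$ by
\[
\theta(g)=g(f+p),\andSep\theta'(g)=g(f+e).
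\]
Setting $g_0(t)=g(t)$ and $g_1(t)=g(t+1)$ for $t\in[0,1]$, we have
\begin{equation}\label{eq:Theta}
\theta(g)=g_0(f)(1-p)+g_1(f)p,\andSep\theta'(g)=g_0(f)(1-e)+g_1(f)e.
\end{equation}
\end{pgr}

\begin{lma}\label{lma:SameCu}
One has $\Cu(\theta)=\Cu(\theta')$.
\end{lma}
\begin{proof}
The rank identifies $\Cu(C([0,2]))$ with the lower semicontinuous functions $[0,2]\to\{0,1,\ldots,\infty\}$; see \cite{Rob13}. Thus, each of its elements is a countable sum of classes $[g]$ with $g\in C([0,2])_+$, and it suffices to show that $\theta(g)\sim\theta'(g)$ for such $g$.

Assume first that $g_0$ and $g_1$ are both nonzero at some point. Choose a basic open set $U$ and $\gamma\in(0,1)$ such that $\gamma\leq g_0,g_1\leq\gamma^{-1}$ on $U$. Comparing representatives pointwise, \eqref{eq:Triv} and \eqref{eq:Theta} give
\[
\gamma^2\theta'(g)\leq u_U\theta(g)u_U^*\leq\gamma^{-2}\theta'(g).
\]
Hence $\theta(g)\sim\theta'(g)$.

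Otherwise, the open sets $\{g_0>0\}$ and $\{g_1>0\}$ are disjoint. Neither is all of $[0,1]$, because $g_0(1)=g_1(0)$. By connectedness, there is $t$ with $g_0(t)=g_1(t)=0$. Now
\[
\|u_U\theta(g)u_U^*-\theta'(g)\|=\|(g_1-g_0)(f)\,(u_Upu_U^*-e)\|\leq\sup_U|g_1-g_0|,
\]
and the right-hand side tends to $0$ as $U$ shrinks to $t$. Again $\theta(g)\sim\theta'(g)$.
\end{proof}

\begin{lma}\label{lma:Closure}
Let $C$ be a pure sub-\ca{} of a \ca{} $D$, and let $I_+,I_-$ be closed ideals of $D$ with $I_+\cap I_-=0$. Then $\widetilde{C}=(C+I_+)\cap(C+I_-)$ is pure.
\end{lma}
\begin{proof}
The algebras $\widetilde{C}$ and $C$ have the same image in $D/I_\pm$, so both quotients $\widetilde{C}/(\widetilde{C}\cap I_\pm)$ are pure. Since $I_+\cap I_-=0$, the ideal $\widetilde{C}\cap I_+$ is isomorphic to an ideal of $\widetilde{C}/(\widetilde{C}\cap I_-)$, and is therefore pure. Now apply (P1).
\end{proof}

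\begin{lma}\label{lma:NotDiv}
There is no $z\in\Cu(B_\omega)$ with $3z\leq[p]\leq4z$.
\end{lma}
\begin{proof}
Assume that $z=[a]$ is such an element. Let $Y=\CC P^2$, and let $q\in M_3(C(Y))$ be the projection onto the tautological line bundle $L$. Since $Y$ has dimension $4$, we have $4[q]\leq6[1]$. Thus
\[
[p\otimes q]\leq4[a\otimes q]\leq6[a\otimes1]\leq2[p\otimes1]
\]
in $\Cu(B_\omega\otimes C(Y))$. This subequivalence of projections passes to $(B\otimes C(Y))_\omega$, hence to $B\otimes C(Y)$, and hence to $B_j\otimes C(Y)$ for all large $j$. Fix such a $j$, and write $N=j!$ and $E=E_j$. We obtain a bundle $G$ of rank $N$ over $S^{2N}\times Y$ with
\[
(E\otimes L)\oplus G\cong E\oplus E.
\]

Set $x=c_N(E)$ and $y=c_1(L)$. The rational cohomology ring of $S^{2N}\times Y$ is $\mathbb{Q}[x,y]/(x^2,y^3)$. We have $c(E)=1+x$ and $c(E\otimes L)=(1+y)^N+x$. Consequently,
\[
c(G)=\frac{1+2x}{(1+y)^N+x}=(1+y)^{-N}+x\left(2(1+y)^{-N}-(1+y)^{-2N}\right).
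\]
The coefficient of $xy^2$ is $N(N+1)-N(2N+1)=-N^2$. Thus $c_{N+2}(G)\neq0$, which is impossible for a bundle of rank $N$.
\end{proof}

\begin{thm}\label{thm:One}
The maps $\theta,\theta'\colon C([0,2])\to B$ of Paragraph~\ref{pgr:Spheres} are pure and agree on Cuntz semigroups. The map $\theta'$ factors through $C([0,2])\otimes\calQ$, while $\theta$ has no pure factorization.
\end{thm}
\begin{proof}
The range of $\theta'$ commutes with $\calQ$. Hence $\theta'$ factors through the pure algebra $C([0,2])\otimes\calQ$, and is pure. By Lemma~\ref{lma:SameCu}, so is $\theta$.

Assume that $\iota\theta$ is approximately Murray-von Neumann equivalent to a \stHom{} $\varphi$ with range in a pure sub-\ca{} $C_0\subseteq B_\omega$. The implementing net is eventually bounded, because $\theta$ is unital. By reindexing, there is $v\in B_\omega$ with $v^*\varphi(g)v=\theta(g)$ and $v\theta(g)v^*=\varphi(g)$ for all $g$. Taking $g=1$, we see that $vv^*=\varphi(1)$ and $v^*v=1$. Thus $C=v^*C_0v\cong\varphi(1)C_0\varphi(1)$ is pure by (P2), and it contains the range of $\theta$.

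Let $I_+$ and $I_-$ be the closed ideals of $B_\omega$ generated by $(f-\frac12)_+$ and $(\frac12-f)_+$, respectively. These elements are central and orthogonal, so $I_+\cap I_-=0$. If $g$ equals $0$ on $[0,\frac12]$ and $1$ on $[1,\frac32]$, then $\theta(g)-p\in I_+$ by \eqref{eq:Theta}. Likewise, if $g$ equals $0$ on $[\frac12,1]$ and $1$ on $[\frac32,2]$, then $\theta(g)-p\in I_-$.

It follows that $p$ belongs to $(C+I_+)\cap(C+I_-)$, which is pure by Lemma~\ref{lma:Closure}. Almost divisibility of this algebra contradicts Lemma~\ref{lma:NotDiv}.
\end{proof}

\section{Compositions of arbitrary length}\label{sec:Many}

In this last section we prove Theorem~\ref{thmI:Many}. Each algebra $A_l$ is obtained from $A_{l-1}$ by freely adjoining copies of $\calQ$ that commute with its separable parts. We show that, if a pure algebra containing $A_0$ makes use of the generators added at one step, then it also makes use of generators added later. Otherwise, it would have a representation whose image contains a rank one projection. The choice of $\aleph_2$ comes from the simplest case of Kuratowski's free set argument, which Wehrung \cite{Weh98} used to construct counterexamples of that size for ordered groups.

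\begin{pgr}[The construction]\label{pgr:Tower}
Let $\Lambda$ be a set of cardinality $\aleph_2$. Set $V_0=\Lambda$ and
\[
V_l=V_{l-1}\sqcup\{(l,F)\mid F\subseteq V_{l-1}\text{ countable}\}.
\]
We call the elements of these sets \emph{vertices}. Those in $\Lambda$ have \emph{level} $0$, and $(l,F)$ has level $l$. Let $A_l$ be the universal unital \ca{} generated by commuting projections $p_\xi$, for $\xi\in\Lambda$, and by unital copies $\calQ_v$ of $\calQ$, for $v\in V_l\setminus\Lambda$, subject to the following relations: $\calQ_{(i,F)}$ commutes with the generators attached to every vertex in $F$.

Thus $A_0=C(\{0,1\}^\Lambda)$. Let $\theta_l\colon A_{l-1}\to A_l$ be the canonical map. It is injective, since the first factor embedding $A_{l-1}\to A_{l-1}\otimes\calQ$ factors through it. Every separable sub-\ca{} $A'\subseteq A_{l-1}$ lies in the algebra generated by some countable set $F$ of vertices. Then $\theta_l(A')$ commutes with $\calQ_{(l,F)}$, so $\theta_l|_{A'}$ factors through $A'\otimes\calQ$. Hence $\theta_l$ is pure.
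\end{pgr}

\begin{pgr}[Supports and representations]\label{pgr:Reps}
Fix $n\geq1$, and set $B=A_n$. We regard $A_0$ as a subalgebra of $B\subseteq B_\omega$. A set $W\subseteq V_n$ is \emph{closed} if $(l,F)\in W$ implies $F\subseteq W$. Unions of closed sets are closed, every subset of $\Lambda$ is closed, and every countable set lies in a countable closed one. Thus each $c\in B_\omega$ has a \emph{support}, by which we mean a countable closed set $W$ such that $c$ is represented by a sequence in the algebra generated by $W$.

From now on, a \emph{representation} is a sequence $\pi=(\pi_j)_j$ of unital representations of $B$ on Hilbert spaces $H_j$. It induces a \stHom{} $\pi\colon B_\omega\to\prod_\omega\Bdd(H_j)$. All constructions are performed termwise, and we suppress the index $j$. Two representations on the same spaces \emph{agree on} $W$ if they coincide termwise on the generators attached to $W$. In this case, they take the same value at any element with a support in $W$. A \emph{rank one projection} is a sequence of projections that have rank one for $\omega$-almost all $j$. The corner that it cuts in $\prod_\omega\Bdd(H_j)$ is isomorphic to $\CC$.

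Fix a unital representation of $\calQ^{\otimes n}$ on a Hilbert space $L$, and fix a projection $e\in\Bdd(L)$ of rank one. We say that a vertex $v$ of level $i\geq1$ \emph{acts on $L$} if $\calQ_v$ is represented as the $i$-th tensor factor of $\calQ^{\otimes n}$.

We will build representations as follows. Let $W$ be a closed set containing $\Lambda$, and suppose that its generators are represented on $H$ in accordance with the relations among them. Amplify them to $H\otimes L$, and let all remaining vertices act on $L$. This defines a representation of $B$, because a vertex of positive level only imposes relations with vertices of smaller level. In particular, there is a representation $\rho$ on $L$ for which every $p_\xi$ is zero and all other vertices act on $L$.
\end{pgr}

Until the end of the proof of Theorem~\ref{thm:Many}, let $\varphi\colon A_0\to B_\omega$ be a \stHom{} that agrees with the inclusion on Cuntz semigroups, and set $q_\xi=\varphi(p_\xi)$. For $a\in A_0$ we have $\varphi(a^*a)\sim a^*a$. Hence every representation $\pi$ satisfies
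\begin{equation}\label{eq:Ker}
\pi(a)=0\quad\Longrightarrow\quad\pi(\varphi(a))=0.
\end{equation}

Choose $\Lambda_0\subseteq\Lambda$ of cardinality $\aleph_1$. Let $M$ be a closed set of cardinality $\aleph_1$ that contains a support of $q_\eta$ for every $\eta\in\Lambda_0$. The set $\Lambda'=\Lambda\setminus M$ is uncountable. The next two lemmas show that, for $\xi\in\Lambda'$, we can prescribe the value of $q_\xi$ by prescribing that of $p_\xi$.

\begin{lma}\label{lma:Twin}
Let $\xi\in\Lambda'$. If two representations $\pi,\pi'$ agree on $M\cup\{\xi\}$, then $\pi(q_\xi)=\pi'(q_\xi)$.
\end{lma}
\begin{proof}
Let $W$ be a support of $q_\xi$ that contains $\xi$. Since $W$ is countable, there is $\eta\in\Lambda_0\setminus W$. Given a representation $\pi$ on $H$, define $\widehat{\pi}$ on $H\otimes L$ as follows. It equals $\pi\otimes1$ on $W$, it sends $p_\eta$ to $\pi(p_\xi)\otimes1$, it sends $p_\zeta$ to $0$ for all other $\zeta\in\Lambda\setminus W$, and the remaining vertices act on $L$.

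Applying \eqref{eq:Ker} to $p_\xi-p_\eta$, we get
\[
\pi(q_\xi)\otimes1=\widehat{\pi}(q_\xi)=\widehat{\pi}(q_\eta).
\]
If $\pi$ and $\pi'$ agree on $M\cup\{\xi\}$, then $\widehat{\pi}$ and $\widehat{\pi'}$ agree on $M$. Since $M$ contains a support of $q_\eta$, the result follows.
\end{proof}

Let $\Xi\subseteq\Lambda'$ be finite and nonempty, and set $q_\Xi=\prod_{\xi\in\Xi}q_\xi$. We call a representation $\pi$ on a space $L\otimes K$ \emph{$\Xi$-admissible} if it agrees with $\rho\otimes1$ on $M\cup(\Lambda\setminus\Xi)$, and if $\pi(p_\xi)=e\otimes f_\xi$ for each $\xi\in\Xi$ and some projections $f_\xi$ on $K$.

\begin{lma}\label{lma:RankOne}
There is a rank one projection $e'=(e'_j)_j$ on $L$ with the following property. For every $\Xi$, every $\Xi$-admissible $\pi$ and every $\xi\in\Xi$, one has $\pi(q_\xi)=e'\otimes f_\xi$.
\end{lma}
\begin{proof}
Define constant representations $\sigma_0,\sigma_1$ on $L\otimes L$ as follows. Both equal $\rho\otimes1$ on $M$, and the vertices outside $M\cup\Lambda$ act on the second factor. For all $\xi\in\Lambda'$, we set $\sigma_0(p_\xi)=0$ and $\sigma_1(p_\xi)=e\otimes1$. By \eqref{eq:Ker}, $\sigma_0(q_\xi)=0$, and $Q=\sigma_1(q_\xi)$ does not depend on $\xi\in\Lambda'$.

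The image $\sigma_1(B)$ lies in $N=\Bdd(L)\otimes_{\min}\calQ^{\otimes n}$, so $Q$ is represented by projections $Q_j\in N$. For any sequence $u$ of unitaries on $L$, the representations $\sigma_1$ and $\Ad(1\otimes u)\sigma_1$ agree on $M\cup\Lambda$. By Lemma~\ref{lma:Twin}, $Q$ commutes with $1\otimes u$. Since the sequence is arbitrary,
\[
\lim_{j\to\omega}\ \sup_{w\in\mathcal{U}(L)}\|(1\otimes w)Q_j(1\otimes w)^*-Q_j\|=0.
\]
Let $\tau$ be the trace of the UHF-algebra $\calQ^{\otimes n}$. Averaging over the unitary groups of an exhausting sequence of its matrix subalgebras, we see that $Q$ is also represented by the elements $(\mathrm{id}\otimes\tau)(Q_j)\otimes1$. By functional calculus, $Q=(e_j'\otimes1)_j$ for some projections $e_j'\in\Bdd(L)$.

Since $q_\xi\sim p_\xi$ in $B_\omega$, we have $e_j'\otimes1\sim e\otimes1$ in $N$ for $\omega$-almost all $j$. For these $j$, both projections lie in the ideal $\mathcal{K}(L)\otimes\calQ^{\otimes n}$ and have the same value under $\mathrm{Tr}\otimes\tau$. Hence $e'$ has rank one.

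Now let $\pi$ be $\Xi$-admissible on $L\otimes K$, and let $\xi\in\Xi$. Amplify $\pi$ to $L\otimes L\otimes K$ by inserting a middle factor. The result agrees with $\sigma_1\otimes f_\xi+\sigma_0\otimes(1-f_\xi)$ on $M\cup\{\xi\}$. The latter representation sends $q_\xi$ to $e'\otimes1\otimes f_\xi$, and Lemma~\ref{lma:Twin} finishes the proof.
\end{proof}

\begin{thm}\label{thm:Many}
Let $\theta_l\colon A_{l-1}\to A_l$ be the pure \stHom{s} of Paragraph~\ref{pgr:Tower}, and let $n\geq1$. No \stHom{} $\varphi\colon A_0\to(A_n)_\omega$ with $\Cu(\varphi)=\Cu(\iota\theta_n\cdots\theta_1)$ factors through a pure \ca{}. In particular, $\theta_n\cdots\theta_1$ has no pure factorization.
\end{thm}
\begin{proof}
Assume that $\varphi(A_0)\subseteq C\subseteq B_\omega$ with $C$ pure. For $1\leq l\leq n+1$, consider the following statement.
\begin{itemize}
\item[$(\ast_l)$] There exist $\Xi$, an element $c\in q_\Xi Cq_\Xi$, and $\Xi$-admissible representations $\pi,\pi'$ that agree on $V_{l-1}$ and satisfy $\pi(c)\neq\pi'(c)$.
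\end{itemize}
Since $V_n$ generates $B$, the statement $(\ast_{n+1})$ is false. We reach a contradiction by proving $(\ast_l)$ for every $l$.

\medskip

\noindent\textbf{Claim.} \emph{Let $\sigma$ be a $\Xi$-admissible representation on a space $L\otimes K\otimes L$, in which the generators attached to $V_{l-1}$ lie in $\Bdd(L\otimes K)\otimes1$. Assume that $\sigma(d)=R\otimes1$ for some $d\in q_\Xi Cq_\Xi$ and some rank one projection $R$ on $L\otimes K$. Then $(\ast_l)$ holds.}

\medskip

Set $u=1\otimes1\otimes(1-2e)$. The representation $\Ad(u)\sigma$ agrees with $\sigma$ on $V_{l-1}\cup M$, and so it is $\Xi$-admissible. If $(\ast_l)$ fails, then $\sigma(q_\Xi Cq_\Xi)$ commutes with $u$. In this case, $c\mapsto\sigma(c)(1\otimes1\otimes e)$ is a \stHom{} on $q_\Xi Cq_\Xi$. Its image is pure by (P1) and (P2), and contains the rank one projection $R\otimes e$. By (P2) again, $\CC$ would be pure. This proves the Claim.

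\medskip

To obtain $(\ast_1)$, take $\xi\in\Lambda'$ and $\Xi=\{\xi\}$. Define $\sigma$ on $L\otimes L$ to be $\rho\otimes1$ on $M\cup(\Lambda\setminus\{\xi\})$, with $\sigma(p_\xi)=e\otimes1$, and with the remaining vertices acting on the second factor. By Lemma~\ref{lma:RankOne}, $\sigma(q_\xi)=e'\otimes1$. Thus the Claim applies with $K=\CC$ and $d=q_\xi$.

Now let $l\leq n$, and let $\Xi,c,\pi,\pi'$ witness $(\ast_l)$ on $L\otimes K$. We may assume that $c$ is self-adjoint. Since $\pi$ and $\pi'$ agree on $\Lambda$, they have the same projections $f_\xi$. By Lemma~\ref{lma:RankOne}, both send $q_\Xi$ to $e'\otimes f$, where $f=\prod_{\xi\in\Xi}f_\xi$. Thus $\pi(c)$ and $\pi'(c)$ are distinct self-adjoint elements in the corner of $e'\otimes f$. The norm of a self-adjoint operator equals its numerical radius. Hence there are a rank one projection $g\leq f$ and real numbers $\lambda\neq\lambda'$ such that
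\begin{equation}\label{eq:Lambda}
(e'\otimes g)\pi(c)(e'\otimes g)=\lambda\,e'\otimes g,\qquad
(e'\otimes g)\pi'(c)(e'\otimes g)=\lambda'\,e'\otimes g.
\end{equation}

Let $W$ be a support of $c$. Choose $\zeta\in\Lambda'\setminus(W\cup\Xi)$, and set
\[
\Xi'=\Xi\cup\{\zeta\},\andSep W'=M\cup W\cup(\Lambda\setminus\{\zeta\}).
\]
The set $W'$ is closed and does not contain $\zeta$. Define $\sigma$ on $L\otimes K\otimes L\otimes L$ by the following rules:
\begin{enumerate}[label=(\alph*)]
\item on $W'$, it equals $\big(\pi'\otimes e+\pi\otimes(1-e)\big)\otimes1$;
\item $\sigma(p_\zeta)=e\otimes g\otimes1\otimes1$;
\item the remaining vertices of level at most $l$ act on the third factor;
\item the remaining vertices of level greater than $l$ act on the fourth factor.
\end{enumerate}

Let us check the relations. Those among the vertices in $W'$ hold because (a) is a direct sum of representations. The projection in (b) commutes with the other $\sigma(p_\xi)$, since $g\leq f_\xi$ for $\xi\in\Xi$, and $\sigma(p_\xi)=0$ for $\xi\notin\Xi'$. Because $\pi$ and $\pi'$ agree on $V_{l-1}$, the generators in (a) and (b) of level less than $l$ lie in $\Bdd(L\otimes K)\otimes1\otimes1$. Thus the relations imposed by the vertices in (c) hold. Those imposed by the vertices in (d) hold because (a), (b) and (c) do not involve the fourth factor.

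Hence $\sigma$ is a representation. It is $\Xi'$-admissible, and the generators attached to $V_l$ do not involve the fourth factor. By Lemma~\ref{lma:RankOne} and (a),
\[
\sigma(q_{\Xi'})=e'\otimes g\otimes1\otimes1,\andSep
\sigma(c)=\big(\pi'(c)\otimes e+\pi(c)\otimes(1-e)\big)\otimes1.
\]
Set $d=(\lambda'-\lambda)^{-1}(q_{\Xi'}cq_{\Xi'}-\lambda q_{\Xi'})$, which belongs to $q_{\Xi'}Cq_{\Xi'}$. Then \eqref{eq:Lambda} gives
\[
\sigma(d)=(e'\otimes g\otimes e)\otimes1.
\]
The Claim, applied with $K\otimes L$ in place of $K$, yields $(\ast_{l+1})$. This completes the induction, and the proof.
\end{proof}

The maps in Theorem~\ref{thm:Many} factor through pure algebras on every separable subalgebra of their domains, so they do not bear on the following question. By Theorem~\ref{thm:One}, any such $n$ is at least $2$. We do not know the answer even when the domain is $C([0,2])$.

\begin{qst}\label{qst:Sep}
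Is there $n\in\NN$ such that every composition of $n$ pure \stHom{s} with separable domain has a pure factorization?
\end{qst}

\end{document}
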